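\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\trop}{\mathtt{trop}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\oT}{\overline{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\title{Tropical Tevelev degrees from a chain of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

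\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavalieri and Dawson that the tropical Tevelev degree $\Tev_g^\trop$ equals $2^g$. When the source curve is a chain of triangles joined by long bridges, each triangle can be folded in two ways, and these choices determine the cover. We also reprove the correspondence with the algebraic degree $\Tev_g$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Fix $g\geq 0$ and put $d=g+1$, $n=g+3$. The Tevelev degree $\Tev_g$ counts the degree $d$ maps from a general $n$-pointed curve of genus $g$ to $\mathbb P^1$ that take prescribed general values at the marked points. Cavalieri and Dawson \cite{CD} introduced its tropical analogue $\Tev_g^\trop$, the degree of the map
\[
F\colon \cH^\trop_{g,d,n}\longrightarrow \cM^\trop_{g,n}\times\cM^\trop_{0,n}
\]
which records the stabilized source and target of a tropical admissible cover. The two theorems below are theirs. Our purpose is to prove them more simply.

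\begin{theorem}\label{thm:corr}
The weighted number of inverse images under $F$ of any generic point is $\Tev_g$. Thus $\Tev_g^\trop$ is well defined and equals $\Tev_g$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $g\geq 0$ there is a generic point with exactly $2^g$ inverse images under $F$, each of multiplicity one. Hence $\Tev_g^\trop=2^g$.
\end{theorem}

The fiber in Theorem \ref{thm:main} is computed combinatorially, without using the value of any algebraic invariant. As in \cite{CD}, Tevelev's formula \cite{Tev} is therefore a consequence.

\begin{corollary}
$\Tev_g=2^g$ for every $g\geq 0$.
\end{corollary}

\subsection{Context and connections}
Tevelev obtained his formula from the geometry of Jacobians of hyperelliptic and real curves. Cela, Pandharipande and Schmitt \cite{CPS} recast it in terms of Hurwitz spaces and used excess intersection theory to find a recursion with two auxiliary parameters. Farkas and Lian \cite{FL} gave proofs by intersection theory on the Jacobian and by Schubert calculus; a virtual version of the count goes back to \cite{BDW}. The Schubert calculus formulas are matched with words through the RSK correspondence in \cite{GRB,LS}.

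The closest work is the tropical computation of \cite{CD}, extended by Dawson \cite{Daw} to other degrees and ramification profiles. Its source curve is an unmarked chain of loops followed by a tree holding all the marks. The covers of the chain are classified by lattice paths, and those of the tree by marked fragments and sequences of cuts and joins. Matching the two lists gives $2^g$ as a sum of binomial coefficients.

We keep two ideas from \cite{CD}: using edge lengths of very different sizes, and comparing the number of branch points with the number of independent lengths. Related methods appear in work on tropical gonality \cite{DV,Var}. Degenerations in which a mark moves to a sheet of degree one occur in the recursion of \cite{CPS}, and elliptic tails are a classical tool \cite{EH}. Our proof of Theorem \ref{thm:corr} has the same deformation-theoretic input as \cite{CMR,CD}. In place of Berkovich skeleta it counts solutions of monomial equations, a standard device in correspondence theorems (compare \cite{Gro}). The new ingredients are the choice of source curve and the resulting bijection, Proposition \ref{prop:rec}.

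\subsection{Philosophy and strategy}
The following picture motivates the proof. Take an elliptic tail with node $q$ and \emph{two} marks $p_i,p_j$, and map it to a rational tail of the target by the pencil $|q+p_i|$. The mark $i$ can then slide onto an extra sheet of degree one, where it imposes no condition. The mark $j$ passes its condition on to $q$. The rest of the curve has lost one from each of $g$, $d$ and $n$, so it solves the same problem in genus $g-1$. Either mark can play the role of $i$, which suggests $\Tev_g=2\Tev_{g-1}$.

Tropically, the tail is a triangle at the end of a long bridge, and the pencil is a reflection of the triangle. A single chain of inequalities, \eqref{eq:key}, excludes every other behavior. Because the induction never leaves the original problem, we need no auxiliary invariants, lattice paths or binomial identities, and no intersection theory. The target tree is arbitrary, and the only determinant to evaluate is triangular of size three.

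\section{Background}

\subsection{Algebraic Tevelev degrees}
We work over $\mathbb C$, and we weight each algebraic object that we count by the inverse of the order of its automorphism group. Let $\cX$ be the Harris--Mumford stack of admissible covers of genus $g$ and degree $d$ of a rational curve, with $4g$ unordered simple branch points and with $n$ marks lying in distinct unramified fibers. Stabilizing source and target at the $n$ marks gives
\[
f\colon \cX\to\cY:=\overline{\cM}_{g,n}\times\overline{\cM}_{0,n},
\qquad \Tev_g:=\deg f .
\]
This is the definition of \cite{CPS}, where one orders the branch points and divides by $(4g)!$. We use two standard facts, and only in Section \ref{sec:corr}.

\begin{itemize}
\item[(A1)] $\cX$ is a reduced, proper Deligne--Mumford stack of pure dimension $5g$. The universal deformation space of an admissible cover is the product of a smooth factor with the formal germ
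\begin{equation}\label{eq:def}
\xi_{e'}^{\,m_{e'}}=\xi_e\qquad (e' \text{ above } e).
\end{equation}
Here $e$ and $e'$ run over the nodes of the target and source, the $\xi$'s are their smoothing parameters, and $m_{e'}$ is the ramification index at $e'$. See \cite[\S4]{HM}, \cite[\S4]{ACV} and \cite[\S4.2]{CMR}.
\item[(A2)] When stabilization contracts a chain of rational curves to a node, the smoothing parameter of that node is a unit times the product of the smoothing parameters of the nodes along the chain. See \cite[\S8]{ACP}.
\end{itemize}

\subsection{Tropical admissible covers}
The edges of a metric graph are either bounded, with length denoted by $\ell$, or infinite, and then they are called \emph{ends}. Let $\Gamma$ be a connected metric graph with vertex genera $g_v$, and let $T$ be a metric tree whose vertices have valence at least three. A \emph{tropical admissible cover}, or just \emph{cover}, $\phi\colon\Gamma\to T$ sends vertices to vertices and stretches each edge $e'$ onto an edge of $T$ by a positive integer $m_{e'}$, its \emph{expansion factor}. At a vertex $v$, the expansion factors above each edge at $\phi(v)$ must have the same sum $d_v$, and
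\begin{equation}\label{eq:lrh}
\val(v)+2g_v-2=d_v\bigl(\val(\phi(v))-2\bigr).
\end{equation}
If $\Gamma$ has genus $h$ and $\phi$ has degree $\delta$, summing \eqref{eq:lrh} over $v$ gives the Riemann--Hurwitz formula
\begin{equation}\label{eq:rh}
\sum_{e'\text{ end of }\Gamma}(m_{e'}-1)=2h+2\delta-2 .
\end{equation}
A cover of degree one is an isomorphism. An end of $T$ is \emph{unramified} if all the expansion factors above it are $1$, and it is a \emph{branch end} if they are $2,1,\dots,1$.

The \emph{local Hurwitz number} $H_v$ counts connected genus $g_v$ covers of $\mathbb P^1$, unbranched outside fixed points indexed by the edges at $\phi(v)$. The inverse images of these points are labeled by the edges at $v$, and their ramification indices are the expansion factors. For the profiles $(m),(m),(1,\dots,1)$ the only cover is $z\mapsto z^m$, with $m!$ labelings and $m$ deck transformations, so
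\begin{equation}\label{eq:hur}
H_v=(m-1)!\,.
\end{equation}

\begin{lemma}\label{lem:end}
Let $\phi\colon\Gamma\to T$ be a cover with $T$ trivalent. If $T$ has at least four ends, then deleting an unramified end and the ends above it, and erasing the two-valent vertices, gives a cover. Conversely, an unramified end can be inserted in a unique way at any point of $T$ that is not a vertex.
\end{lemma}

\begin{proof}
A vertex $v$ above the base of an unramified end has $d_v$ ends above that end, and at least one edge in each of the other two directions. So \eqref{eq:lrh} holds at $v$ exactly when $g_v=0$ and there is a single edge, of expansion factor $d_v$, in each of these two directions. Both statements follow.
\end{proof}

\section{Tropical Tevelev degrees and correspondence}\label{sec:corr}

The cone complex $\cH^\trop_{g,d,n}$ parameterizes covers of genus $g$ and degree $d$ whose target has $4g$ unlabeled branch ends and $n$ unramified ends labeled $1,\dots,n$. One end of $\Gamma$ above the end $i$ is also labeled $i$; we call it the \emph{mark} $i$. We have $F(\phi)=(\oG,\oT)$, where $\oG\subseteq\Gamma$ is the smallest connected subgraph containing the marks and all the genus, $\oT\subseteq T$ is the subtree spanned by the labeled ends, and two-valent vertices of genus zero are erased. Thus
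\[
(\text{edge lengths of }\oG\text{ and }\oT)=A_\phi\cdot(\text{edge lengths of }T)
\]
for a rational matrix $A_\phi$ depending only on the combinatorial type of $\phi$.

Call $p=(\oG,\oT)$ \emph{generic} if both graphs are trivalent with vertices of genus zero, and their $4g+g$ edge lengths are linearly independent over $\mathbb Q$. A tree with $5g+3$ ends has at most $5g$ bounded edges. Hence, for $p$ generic and $\phi\in F^{-1}(p)$,
\begin{equation}\label{eq:inv}
T\text{ is trivalent and }A_\phi\text{ is invertible}.
\end{equation}
There are finitely many combinatorial types, so $F^{-1}(p)$ is finite.

For a bounded edge $e$ of $T$, let $M_e$ be the least common multiple of the expansion factors above it. In \cite{CMR,CD}, the cone of $\phi$ has lattice $\bigoplus_e M_e\mathbb Z$ and weight
\[
\frac{1}{|\Aut\phi|}\cdot\prod_v H_v\cdot\frac{\prod_{e'}m_{e'}}{\prod_e M_e},
\]
where $v$ and $e'$ run over the vertices and bounded edges of $\Gamma$. The cone of $p$ has weight $1/|\Aut p|$. The \emph{multiplicity} $\mu(\phi)$, or local degree, is the ratio of these weights times the lattice index $|\det A_\phi|\prod_eM_e$. That is,
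\begin{equation}\label{eq:mult}
\mu(\phi)=\frac{|\Aut p|}{|\Aut\phi|}\cdot\prod_v H_v\cdot\prod_{e'}m_{e'}\cdot|\det A_\phi| .
\end{equation}
Automorphisms are isometries respecting the labels, and we include the permutations of unlabeled ends in $\Aut\phi$. In \cite{CD} some of these permutations are divided out of $H_v$ instead, which does not change \eqref{eq:mult}.

\begin{definition}[\cite{CD}]
Put $\deg_pF=\sum_{\phi\in F^{-1}(p)}\mu(\phi)$. The \emph{tropical Tevelev degree} $\Tev_g^\trop$ is the common value of $\deg_pF$ at the generic points $p$.
\end{definition}

Nothing is lost by considering only generic points. Once the complexes are subdivided so that $F$ maps cones onto cones, the weighted count is constant on the interior of each maximal cone, and every such interior contains generic points.

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $p$ be generic, and let $y\in\cY$ be the pair of stable curves whose dual graphs are those of $p$. Their components are three-pointed lines. So an isomorphism onto $y$ is the same as an isomorphism of dual graphs, and the smoothing parameters $x_a$, indexed by the bounded edges $a$ of $p$, are formal coordinates at $y$.

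The field $K=\mathbb C((t^{\mathbb R}))$ of Hahn series is complete and algebraically closed. Let $R$ be its valuation ring. Setting $x_a=t^{\ell(a)}$ defines an $R$-point $\eta$ of $\cY$. Distinct monomials in the $x_a$ receive distinct valuations, so no nonzero power series vanishes at $\eta$, and $\eta_K$ is a geometric generic point of $\cY$. Therefore $\Tev_g$ counts the pairs $(\varphi,\iota)$ with $\varphi\in\cX(K)$ and $\iota\colon f(\varphi)\cong\eta_K$. By properness each pair extends uniquely over $R$. We sort the pairs by their reductions $(\varphi_0,\,\iota_0\colon f(\varphi_0)\cong y)$.

\smallskip
\emph{Counting reductions.} The boundary of $\cX$ has dimension less than $5g$, so it does not contain $\varphi$, and the parameters $\xi$ of $\varphi$ are nonzero. Use their valuations as edge lengths on the dual graphs of $\varphi_0$. By (A1) this gives a tropical cover $\phi$, and by (A2) the map $\iota_0$ is an isometry $F(\phi)\cong p$. By \eqref{eq:inv}, the lengths depend only on $(\varphi_0,\iota_0)$.

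Conversely, fix $\phi\in F^{-1}(p)$. An admissible cover whose dual graphs are identified with those of $\phi$ amounts to a choice, for each $v$, of one of the covers counted by $H_v$. Choosing an isometry $F(\phi)\cong p$ and forgetting the identification, we find that $\phi$ accounts for
\begin{equation}\label{eq:red}
\frac{|\Aut p|}{|\Aut\phi|}\prod_vH_v
\end{equation}
pairs $(\varphi_0,\iota_0)$.

\smallskip
\emph{Counting lifts.} Fix such a pair. Its lifts are the $R$-points of the deformation space of $\varphi_0$ at which $x_a=t^{\ell(a)}$ for all $a$. Since $T$ has $5g$ bounded edges, the smooth factor in (A1) is a point. The germ \eqref{eq:def} has $\prod m_{e'}/\prod M_e$ branches, which are disjoint where all the $\xi$'s are nonzero. Each is parameterized bijectively by
\[
\xi_e=s_e^{M_e},\qquad \xi_{e'}=\zeta_{e'}\,s_e^{M_e/m_{e'}},
\]
for suitable roots of unity $\zeta_{e'}$. On a branch, (A2) gives $x_a=u_a\prod_e s_e^{B_{ae}}$, where the $u_a$ are units and $B=A_\phi\cdot\operatorname{diag}(M_e)$. Units of $\mathbb C[[s]]$ have roots of all orders and $\det B\neq0$, so after multiplying the $s_e$ by units we may assume that every $u_a$ is $1$.

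The system $\prod_e s_e^{B_{ae}}=t^{\ell(a)}$ has $|\det B|$ solutions in $(K^*)^{5g}$. In each of them $s_e$ has valuation $\ell(e)/M_e>0$, so each is a lift. Summing over the branches gives $\prod m_{e'}\cdot|\det A_\phi|$ lifts. The product of this number and \eqref{eq:red} is $\mu(\phi)$, and so $\Tev_g=\deg_pF$.
\end{proof}

\section{Computation of tropical Tevelev degrees: proof of Theorem \ref{thm:main}}

Let $\oG_0$ be the tripod with ends $1,2,3$. For $g\geq1$, form $\oG_g$ from $\oG_{g-1}$ by shortening its last end to a bounded edge $b=b_g$ and attaching a triangle $\Delta$ at the tip $v_b$ of $b$. The other two corners $v_{n-1},v_n$ of $\Delta$ carry the ends $n-1$ and $n$. See Figure \ref{fig:chain}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,every node/.style={font=\small}]
\draw[red] (0,0)--(-.6,.5) node[left]{$1$};
\draw[red] (0,0)--(-.6,-.5) node[left]{$2$};
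\foreach \x/\k in {0/3,2.8/4,5.6/5}{
 \draw (\x,0)--(\x+1.4,0)--(\x+2.1,.8)--(\x+2.8,0)--(\x+1.4,0);
 \draw[red] (\x+2.1,.8)--(\x+2.1,1.4) node[above]{$\k$};}
\draw[red] (8.4,0)--(9.2,0) node[right]{$6$};
\node[below] at (6.3,0){$b$};
\node at (7.7,.3){$\Delta$};
\end{tikzpicture}
\caption{The chain of triangles $\oG_3$.}\label{fig:chain}
\end{figure}

Let $\oT$ be any trivalent tree with $n$ labeled ends, and choose lengths making $p=(\oG_g,\oT)$ generic. Note that $\Aut p$ is trivial. For $g\geq 1$ and $\{i,j\}=\{n-1,n\}$, let $\oT_i$ be obtained from $\oT$ by forgetting the end $i$, and put
\[
p_i=(\oG_{g-1},\oT_i),
\]
where the last end of $\oG_{g-1}$ is given the label $j$. This is a generic point for the problem in genus $g-1$.

\begin{proposition}\label{prop:rec}
Let $g\geq1$. If $\ell(b)$ is large enough in terms of the other lengths of $p$, there is a bijection
\[
F^{-1}(p_{n-1})\sqcup F^{-1}(p_n)\longrightarrow F^{-1}(p)
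\]
which preserves multiplicities.
\end{proposition}

Section \ref{sec:low} describes the building block. Section \ref{sec:con} constructs an injection preserving multiplicities, and Section \ref{sec:excl} proves that it is onto.

\subsection{Examples in low genera}\label{sec:low}

\subsubsection{Genus zero}
The only cover is the identity of the tripod, and its multiplicity is one.

\subsubsection{Genus one: folding a triangle}
Let $\alpha$ be the length of the side $v_bv_i$ of $\Delta$, and let $\beta<\gamma$ be the lengths of the other two sides. The metric circle $\Delta$ has a unique reflection exchanging $v_b$ and $v_i$. The quotient is a segment. The common image of $v_b,v_i$ and the image of $v_j$ divide it into three edges, whose lengths $y_1,y_2,y_3$ satisfy
\begin{equation}\label{eq:fold}
(\alpha,\beta,\gamma)=(2y_1,\ y_2,\ y_2+2y_3).
\end{equation}
Make the segment into a trivalent tree $T_2$ by attaching an end called the \emph{root} at the image of $v_b$, the end $j$ at the image of $v_j$, and two branch ends at each extremity. Attach to $\Delta$ two ends of expansion factor $2$ at each fixed point of the reflection, and one end of expansion factor $1$ at each of its other four vertices. Label the end at $v_j$ by $j$. The result is a cover $Q\to T_2$ of degree two, which we call the \emph{$i$-th fold} of $\Delta$.

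When $g=1$, join the end $j$ of $\oT$ to the root, and cover $\oT$ by two copies of itself, attached at $v_b$ and $v_i$. Put the marks $1,2$ on the first copy and the mark $i$ on the second. The choices $i=3,4$ give two covers. The general construction replaces the first copy by a cover of genus $g-1$.

\subsection{Construction of the solutions}\label{sec:con}

\subsubsection{Grafting}
Let $\phi'\colon\Gamma'\to T'$ belong to $F^{-1}(p_i)$. Let $q$ be the point of $\oT_i\subseteq T'$ at which the end $i$ of $\oT$ was attached, and let $z$ be the length of a bounded edge of $\oT$ at $q$. Then $z$ is the distance from $q$ to a vertex of $T'$. By \eqref{eq:inv}, the lengths of $T'$ lie in the $\mathbb Q$-span of those of $p_i$, whereas $z$ does not. So $q$ is not a vertex of $T'$. We build a cover $\phi\colon\Gamma\to T$ as follows (Figure \ref{fig:graft}).

\begin{enumerate}
\item Insert an unramified end $i$ at $q$, using Lemma \ref{lem:end}. This gives a cover $P\to T_1$ of degree $g$.
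\item Let $Q\to T_2$ be the $i$-th fold. Form $T$ by joining the end $j$ of $T_1$ to the root of $T_2$, making a bounded edge $e$.
\item Above $e$, join the marked end $j$ of $P$ to the end of $Q$ at $v_b$. Join the end of $Q$ at $v_i$ to a copy $S$ of $T_1$, and put the mark $i$ on $S$. Join each of the other $g-1$ ends of $P$ above $j$ to a copy of $T_2$.
\item Choose $\ell(e)$ so that the bridge from $\oG_{g-1}$ to $\Delta$ has length $\ell(b)$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\draw[rounded corners] (-.6,2.7) rectangle (2.4,3.5);
\node at (.9,3.1){$P$, of degree $g$};
\draw[rounded corners] (-.6,1.4) rectangle (2.4,2);
\node at (.9,1.7){$S$, of degree $1$};
\draw[red] (-.6,1.7)--(-1.2,1.7) node[left]{$i$};
\draw (2.4,3.1)--(5,3.1) (2.4,1.7)--(5,1.7);
\draw[very thick] (4.2,2.4)--(5,3.1)--(6.6,3.1)--(7.4,2.4)--(6.6,1.7)--(5,1.7)--cycle;
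\draw[blue] (3.8,2.6)--(4.2,2.4)--(3.8,2.2) (7.8,2.6)--(7.4,2.4)--(7.8,2.2);
\draw[red] (6.6,3.1)--(7,3.6) node[right]{$j$};
\draw (6.6,1.7)--(7,1.3);
\node[above] at (5,3.1){$v_b$};
\node[below] at (5,1.7){$v_i$};
\node[above] at (6.4,3.1){$v_j$};
\node at (5.8,2.4){$Q$};
\draw[->] (3.2,1.3)--(3.2,.75);
\draw[rounded corners] (-.6,-.3) rectangle (2.4,.5);
\node at (.9,.1){$T_1$};
\draw[red] (-.6,.1)--(-1.2,.1) node[left]{$i$};
\draw (2.4,.3) .. controls (4,.3) and (4.7,.3) .. (5,-.3);
\node at (4,.45){$e$};
\draw[very thick] (4.2,-.3)--(7.4,-.3);
\draw[blue] (3.8,-.1)--(4.2,-.3)--(3.8,-.5) (7.8,-.1)--(7.4,-.3)--(7.8,-.5);
\draw[red] (6.6,-.3)--(7,.2) node[right]{$j$};
\node[below] at (4.6,-.3){$y_1$};
\node[below] at (5.8,-.3){$y_2$};
\node[below] at (7,-.3){$y_3$};
\node at (8.4,-.3){$T_2$};
\end{tikzpicture}
\caption{Grafting the $i$-th fold, drawn when $v_j$ is closer to $v_b$ than to $v_i$. Ramified ends are blue. The $g-1$ copies of $T_2$ attached to $P$ are omitted.}\label{fig:graft}
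\end{figure}

The bridge in step (4) has length $\ell(e)+c$, where $c$ depends only on $P\to T_1$. There are finitely many $\phi'$, so for large $\ell(b)$ this step is possible for all of them. By construction $F(\phi)=p$.

The only nonzero entry in the column of $e$ in $A_\phi$ is a $1$ in the row of $b$. Since $A_\phi$ is invertible, no other column is supported in that row. Thus $\phi$ determines $e$. Cutting along $e$ recovers $j$ and $P\to T_1$, hence $i$ and $\phi'$. So grafting is injective.

\subsubsection{Multiplicities}
\begin{claim}
$\mu(\phi)=\mu(\phi')$.
\end{claim}

\begin{proof}
We compare the factors of \eqref{eq:mult}. Let $m_1,\dots,m_s$ be the expansion factors of $\phi'$ above $q$.

\emph{Vertices and edges.} For each $k$, step (1) adds a bounded edge of expansion factor $m_k$ and, by \eqref{eq:hur}, a vertex with $H_v=(m_k-1)!$. All other new bounded edges have expansion factor $1$. All other new vertices have $H_v=1$, by \eqref{eq:hur} with $m=1$ or $2$. So $\prod H_v\prod m_{e'}$ is multiplied by $\prod m_k!$.

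\emph{Automorphisms.} An automorphism of $\phi$ fixes $\oG_g$ and $\oT$ pointwise. It consists of an automorphism of $\phi'$, one of its $\prod m_k!$ extensions to the ends inserted in step (1), and a permutation of each of the two pairs of branch ends of $T_2$. Any such data extend uniquely to the copies of $T_1$ and $T_2$. So $|\Aut\phi|=4\prod m_k!\cdot|\Aut\phi'|$.

\emph{Determinants.} The lengths of $T_1$ are related by a unimodular change of coordinates to the lengths of $T'$ together with $z$. The same holds for $\oT$ and $\oT_i$. In these coordinates $A_\phi$ is the map
\[
\bigl(\text{lengths of }T';\ z;\ y_1,y_2,y_3;\ \ell(e)\bigr)\longmapsto
\bigl(\text{lengths of }p_i;\ z;\ \alpha,\beta,\gamma;\ \ell(b)\bigr).
\]
It is block triangular. The diagonal blocks are $A_{\phi'}$, then $1$, then the map \eqref{eq:fold}, then $1$. So $|\det A_\phi|=4|\det A_{\phi'}|$, and the three changes cancel.
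\end{proof}

\subsection{Excluding further solutions}\label{sec:excl}
Let $L$ be the largest length of $p$ other than $\ell(b)$, and assume $\ell(b)>5gd^2L$. We show that every $\phi\colon\Gamma\to T$ in $F^{-1}(p)$ is obtained by grafting.

\subsubsection*{Cutting the cover}
The graph $\Gamma$ has at most $5gd$ bounded edges, so $b$ contains one that is longer than $dL$. Let $e$ be its image. Then $e$ and all the edges above it are longer than $L$, so none of them lies in a bounded edge of $\oG_g$ or $\oT$ other than $b$.

Cut $e$ and the edges above it, and regard the halves as ends. Since $e$ is not in a bounded edge of $\oT$, one of the two resulting trees has at most one labeled end. Call it $T_2$, and call the other $T_1$. The graph $\Gamma$ falls into connected \emph{pieces}, each of which is a cover of $T_1$ or $T_2$.

Let $G$ be the union of the vertices and bounded edges of $\oG_{g-1}$. Neither $G$ nor $\Delta$ is cut; let $P\supseteq G$ and $Q\supseteq\Delta$ be their pieces. Every cycle of $\Gamma$ lies in $G\cup\Delta$, so each cut edge disconnects $\Gamma$. In particular, two pieces share at most one cut edge. Since $b$ is cut, $P\neq Q$, the marks $n-1,n$ are not on $P$, and the other marks are not on $Q$. The piece $P$ has genus $g-1$. The piece $Q$ has genus one, hence degree at least two.

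\begin{claim}\label{cl:sheet}
The number of marks on a piece other than $P$ is at most the degree of that piece.
\end{claim}

\begin{proof}
A path between two marks passes through a vertex of $\oG_g$, so it meets $G\cup\Delta$. A piece other than $P$ and $Q$ therefore has at most one mark. The piece $Q$ has at most two.
\end{proof}

At least $n-1=d+1$ marks lie above $T_1$, so the claim forces $P$ to lie above $T_1$. Call a mark \emph{lost} if it lies above $T_1$ but not on $P$. Let $\lambda$ be the number of lost marks and $\delta$ the degree of $P$. At least one of the marks $n-1,n$ is lost. Together with Claim \ref{cl:sheet}, this gives
\begin{equation}\label{eq:lost}
\lambda\geq1,\qquad \delta\leq g+1-\lambda .
\end{equation}

\subsubsection*{Counting branch ends}
The number of marks that are not lost is $r=g+3-\lambda\geq\delta+2\geq3$. We use them to label $r$ ends of $P$ and their images in $T_1$: if one of these marks lies above $T_2$, its label goes to the cut end of $P$ that leads to it.

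The stabilizations of $P$ and $T_1$ at these $r$ ends arise from $\oG_{g-1}$ and $\oT$ by forgetting ends. They are therefore trivalent, with $3g-6+r$ and $r-3$ bounded edges respectively. The lengths of these edges are sums over disjoint nonempty sets of lengths of $p$, so they are independent over $\mathbb Q$.

By Lemma \ref{lem:end}, we may delete from $P\to T_1$ every unramified end of $T_1$ other than these $r$. We obtain a cover $\phi'\colon\Gamma'\to T'$ with the same stabilizations. Suppose that $T'$ has $r+k$ ends. Its $r+k-3$ edge lengths span all the lengths just considered, so $k\geq 3g-6+r$. On the other hand, the $k$ unlabeled ends are ramified. Thus \eqref{eq:rh} and \eqref{eq:lost} give
\begin{equation}\label{eq:key}
4g-3-\lambda\ \leq\ k\ \leq\ 2(g-1)+2\delta-2\ \leq\ 4g-2-2\lambda .
\end{equation}
Hence $\lambda=1$, and equality holds throughout. So $\delta=g$, and by \eqref{eq:rh} the tree $T'$ has $4g-4$ branch ends and its labeled ends are unramified. One of the marks $n-1,n$, say $i$, is the lost mark. The other, $j$, is neither lost nor on $P$, so it lies above $T_2$. We conclude that $\phi'\in F^{-1}(p_i)$.

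\subsubsection*{The remaining pieces}
Since $\delta=d-1$, there is exactly one other piece $S$ above $T_1$. It has degree one and carries the mark $i$. Every branch end of $T_1$ is thus ramified in $P$, and $i$ is the only end that was deleted. By Lemma \ref{lem:end}, $P\to T_1$ is the cover of step (1).

The cut end of $T_1$ is labeled $j$, so it is unramified in $P$, and all the cut edges have expansion factor $1$. The degree of a piece above $T_2$ is then its number of cut edges. Such a piece shares at most one cut edge with $P$, and $S$ has only one cut edge. It follows that $Q$, which is neither $P$ nor $S$, lies above $T_2$, has degree two, and is joined to both $P$ and $S$. The other pieces above $T_2$ are copies of $T_2$ joined to $P$. The edge between $P$ and $Q$ separates $G$ from $\Delta$, so it lies on $b$. Only $Q$ and $S$ lie beyond it, so the mark $j$ is on $Q$.

\subsubsection*{The triangle}
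It remains to identify $Q\to T_2$. By \eqref{eq:rh}, $T_2$ has four branch ends, besides the end $j$ and the cut end, which we call the root. So it has three bounded edges. The sides of $\Delta$ have independent lengths, so $\Delta$ passes over all three. A closed path crosses each edge of a tree an even number of times. Hence $\Delta$ consists of six edges of expansion factor $1$, and these are all the bounded edges of $Q$.

Exchanging the two sheets of $Q$ is an isometric involution of the circle $\Delta$ whose quotient is a tree. It is therefore a reflection, and the bounded edges of $T_2$ form a segment. The two interior vertices of this segment have two inverse images each, so they carry the two unramified ends, namely the root and $j$. The branch ends lie in pairs at the extremities. Finally, the two ends above the root lead to $G$ and to the mark $i$, so they are attached at $v_b$ and $v_i$. The reflection exchanges these two points, and $Q\to T_2$ is the $i$-th fold.

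Thus $\phi$ is obtained from $\phi'$ by grafting. This proves Proposition \ref{prop:rec}.\qed

\subsection{Counting solutions}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\oT$ and the sides of the $g$ triangles, with lengths independent over $\mathbb Q$. Choose $\ell(b_1),\dots,\ell(b_g)$ in this order, preserving independence. Take $\ell(b_h)$ large enough that Proposition \ref{prop:rec} applies to $\oG_h$ paired with each of the finitely many trees with $h+3$ ends obtained from $\oT$ by forgetting and relabeling ends.

Applying the proposition $g$ times identifies $F^{-1}(p)$, with its multiplicities, with $2^g$ copies of the fiber in genus zero. That fiber is a single cover of multiplicity one. So $F^{-1}(p)$ consists of $2^g$ covers of multiplicity one, one for each way of choosing a fold of every triangle. By Theorem \ref{thm:corr}, the weighted count is the same at every generic point, and $\Tev_g^\trop=2^g$.
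\end{proof}

\begin{thebibliography}{BDW96}

\bibitem[ACP15]{ACP} D.~Abramovich, L.~Caporaso and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 765--809.

\bibitem[ACV03]{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[BDW96]{BDW} A.~Bertram, G.~Daskalopoulos and R.~Wentworth, \emph{Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians}, J. Amer. Math. Soc. \textbf{9} (1996), 529--571.

\bibitem[CD24]{CD} R.~Cavalieri and E.~Dawson, \emph{Tropical Tevelev degrees}, arXiv:2407.20025.

\bibitem[CMR16]{CMR} R.~Cavalieri, H.~Markwig and D.~Ranganathan, \emph{Tropicalizing the space of admissible covers}, Math. Ann. \textbf{364} (2016), 1275--1313.

\bibitem[CPS21]{CPS} A.~Cela, R.~Pandharipande and J.~Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, arXiv:2103.14055.

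\bibitem[Daw26]{Daw} E.~Dawson, \emph{Generalizations of tropical Tevelev degrees}, arXiv:2601.21973.

\bibitem[DV19]{DV} J.~Draisma and A.~Vargas, \emph{Catalan-many tropical morphisms to trees; Part I: Constructions}, arXiv:1909.12924.

\bibitem[EH86]{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[FL21]{FL} G.~Farkas and C.~Lian, \emph{Linear series on general curves with prescribed incidence conditions}, arXiv:2105.09340.

\bibitem[GR22]{GRB} M.~Gillespie and A.~Reimer-Berg, \emph{A generalized RSK for enumerating linear series on $n$-pointed curves}, arXiv:2201.00416.

\bibitem[Gro14]{Gro} A.~Gross, \emph{Correspondence theorems via tropicalizations of moduli spaces}, arXiv:1406.1999.

\bibitem[HM82]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--86.

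\bibitem[LS25]{LS} C.~Lian and S.~Solotko, \emph{Curves in projective space and RSK}, arXiv:2508.19503.

\bibitem[Tev20]{Tev} J.~Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv:2007.03831.

\bibitem[Var26]{Var} A.~Vargas, \emph{Catalan-many tropical morphisms to trees; Part II: A space and a count}, arXiv:2609.09109.

\end{thebibliography}

\end{document}
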